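# The Alternative Left–Right Scenario: Exact Vacuum Conditions and Analytic Bounds on the Scalar Masses

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive analytic upper bounds on the scalar masses of the Alternative Left-Right Model (ALRM). A recent scan, requiring vacuum stability and unitarity up to $10^{16}$ GeV for $v_R=10$ TeV, reported $m_{H_1^\pm}\lesssim6.5$ TeV, $m_{H_2^\pm}\lesssim1.5$ TeV and $m_{H_1^0}\lesssim1.3$ TeV. We show that the last two limits do not hold in the model: both masses can exceed 3.6 TeV. In their place we prove that, at one loop, every scalar is lighter than $7.11\ \mathrm{TeV}/\sin\beta$, for any Yukawa matrices that stay below an explicit cap. The $R$-parity odd scalars remain bounded even if the potential has no left–right symmetry. The analysis uses the nine quartic couplings that close under renormalization, for which we give exact boundedness-from-below and unitarity conditions. We also obtain a necessary and sufficient condition for the vacuum of the left–right symmetric potential to be its global minimum.

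## 1 Introduction

Neutrino masses, dark matter and the origin of parity violation all call for physics beyond the Standard Model (SM). Left–right models address parity, but their minimal versions have flavour-changing neutral Higgs couplings. The $E_6$-motivated ALRM [2] avoids these by pairing the right-handed up quark with an exotic quark. An unbroken $R$-parity then stabilizes a dark matter candidate. Upper bounds on the scalar masses decide whether colliders can exclude this scenario.

The scalar spectrum was obtained in Ref. [3], and the vacuum was studied in Ref. [4]. For the general doublet left–right potential, Kannike [5] used copositivity to give some necessary and some sufficient conditions for boundedness from below (BFB). Vacua and mass limits of the conventional model are treated in Refs. [6,7].

The strongest ALRM result we know of is due to Deka, Avnish, Garg and Poulose [1]. They derived 14 unitarity conditions, scanned the one-loop evolution of six quartic couplings, and obtained the three limits quoted in the abstract. Their scan fixes the exotic fermion masses and imposes the signs $\lambda_2\le0$ and $\alpha_{12}\ge\alpha_{13}$.

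We show that stability requires neither sign, and that the limits on $H_2^\pm$ and $H_1^0$ fail without them. We then replace the scan by inequalities valid over the whole scalar parameter space. Landau-pole bounds are classical [8,9], as is their treatment through a Riccati equation for a single quartic coupling [10]. The new step is to find combinations of the nine ALRM couplings that obey closed Riccati inequalities and control the spectrum. No scan or numerical integration is used.

Sec. 2 sets out the model. Sec. 3 gives the stability and unitarity conditions, and Sec. 4 the renormalization group (RG) analysis and the mass bounds. We conclude in Sec. 5.

## 2 Model framework

The gauge group is $SU(3)_c\otimes SU(2)_L\otimes SU(2)_{R'}\otimes U(1)_{B-L}$, with a global $U(1)_S$. The fields and charges are those of Ref. [1]. We write the bidoublet and the two doublets as

$$
\Phi=\begin{pmatrix}p&q_1\\ q_2&w\end{pmatrix},\qquad \chi_L=\begin{pmatrix}\chi_L^+\\ l\end{pmatrix},\qquad \chi_R=\begin{pmatrix}\chi_R^+\\ r\end{pmatrix}.
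$$

Set $\tilde\Phi=\sigma_2\Phi^*\sigma_2$, $N=\mathrm{Tr}\,\Phi^\dagger\Phi$, $L=|\chi_L|^2$, $R=|\chi_R|^2$, $S=L+R$, $W=|w|^2$ and $P=|p|^2$. The most general renormalizable potential is

$$
\begin{aligned}
V={}&-\mu_1^2N-\mu_L^2L-\mu_R^2R+\mu_3(\chi_L^\dagger\Phi\chi_R+\text{h.c.})+V_4,\\
V_4={}&\lambda_1N^2+4\lambda_2|\det\Phi|^2+\lambda_LL^2+\lambda_RR^2+2\lambda_4LR\\
&+2a_L|\Phi^\dagger\chi_L|^2+2b_L|\tilde\Phi^\dagger\chi_L|^2+2a_R|\Phi\chi_R|^2+2b_R|\tilde\Phi\chi_R|^2 .
\end{aligned}\tag{1}
$$

We call it *symmetric* if $\mu_L^2=\mu_R^2\equiv\mu_2^2$, $\lambda_L=\lambda_R\equiv\lambda_3$, $a_L=a_R\equiv a$ and $b_L=b_R\equiv b$. This is the potential of Ref. [1], with $a=\alpha_{12}$ and $b=\alpha_{13}$. For $X=L,R$ we abbreviate

$$
\lambda_+=\lambda_1+\lambda_2,\qquad \sigma_X=a_X+b_X,\qquad \delta_X=b_X-a_X,\qquad \rho=\lambda_4-\lambda_3 .
$$

The vacuum is $(w_0,l_0,r_0)=(v_u,v_L,v_R)/\sqrt2$, with all other fields zero. Here $v^2=v_u^2+v_L^2=(246\ \mathrm{GeV})^2$, $\tan\beta=v_u/v_L$ and $0<v_L<v_R$. A subscript 0 denotes a vacuum value. With $M^2=-\mu_3l_0r_0/w_0$, the tadpole equations of Appendix A give

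$$
\begin{aligned}
m^2_{H_1^\pm}&=v^2\left(\delta_L+M^2/v_L^2\right),\qquad m^2_{H_2^\pm}=(v_R^2+v_u^2)\left(\delta_R+M^2/v_R^2\right),\\
m^2_{H_1^0}&=m^2_{A_1}=M^2+\delta_Lv_L^2+\delta_Rv_R^2+2\lambda_2v_u^2 .
\end{aligned}\tag{2}
$$

The states $H_2^\pm$, $H_1^0$ and $A_1$ are $R$-parity odd. The remaining states are a pseudoscalar $A_2$ and three CP-even scalars $h$, $H_2^0$, $H_3^0$, of which $h$ is the lightest. For the symmetric potential [1,3,4],

$$
M^2=\rho\,v_R^2\cot^2\beta,\qquad m^2_{A_2}=\rho\left(v_R^2/\sin^2\beta+v_L^2\right).\tag{3}
$$

The Yukawa interactions are

$$
-\mathcal L_Y=\bar Q_LY_{Q1}\chi_Ld_R+\bar Q_LY_{Q2}\tilde\Phi Q_R+\bar Q_RY_{Q3}\chi_Rd_L'+\bar L_LY_{L1}\Phi L_R+\bar L_LY_{L2}\tilde\chi_L\nu_R+\bar L_RY_{L3}\tilde\chi_Rn_L+\text{h.c.}
$$

## 3 Theoretical Constraints

### 3.1 Vacuum stability constraints

**Boundedness from below.** We take BFB to mean $V_4\ge0$. Following Ref. [5], diagonalize $\Phi$, with squared singular values $x_1\ge x_2$. The portal terms of $\chi_X$ become

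$$
2|\chi_{X1}|^2(a_Xx_1+b_Xx_2)+2|\chi_{X2}|^2(b_Xx_1+a_Xx_2).
$$

At fixed $|\chi_X|$ their minimum is $2|\chi_X|^2(\alpha_X^-x_1+\alpha_X^+x_2)$, where $\alpha_X^-=\min(a_X,b_X)$ and $\alpha_X^+=\max(a_X,b_X)$. This value is attained by aligning the doublet, for either ordering of $x_1,x_2$ and independently for $L$ and $R$. Hence $V_4\ge0$ if and only if

$$
\begin{pmatrix}\lambda_1&\lambda_1+2\lambda_2&\alpha_L^-&\alpha_R^-\\ \lambda_1+2\lambda_2&\lambda_1&\alpha_L^+&\alpha_R^+\\ \alpha_L^-&\alpha_L^+&\lambda_L&\lambda_4\\ \alpha_R^-&\alpha_R^+&\lambda_4&\lambda_R\end{pmatrix}\ \text{is copositive.}\tag{4}
$$

In particular $\lambda_1,\lambda_+,\lambda_X\ge0$ and $a_X,b_X\ge-\sqrt{\lambda_1\lambda_X}$.

For the symmetric potential, minimizing over $L$ at fixed $S$ replaces the doublet terms by $\bar\lambda S^2$, where $\bar\lambda=\min\{\lambda_3,(\lambda_3+\lambda_4)/2\}$. The standard $3\times3$ copositivity criterion [11] then gives the necessary and sufficient conditions

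$$
\begin{gathered}
\lambda_1,\ \lambda_+,\ \bar\lambda\ge0,\qquad \bar a\equiv a+\sqrt{\lambda_1\bar\lambda}\ge0,\qquad \bar b\equiv b+\sqrt{\lambda_1\bar\lambda}\ge0,\\
2\lambda_+\sqrt{\bar\lambda}+(a+b)\sqrt{\lambda_1}+2\sqrt{\lambda_+\bar a\bar b}\ge0 .
\end{gathered}\tag{5}
$$

These restrict neither the sign of $\lambda_2$ nor that of $\delta=b-a$. The conditions listed in Ref. [1] are also not sufficient. They admit $\lambda_1=\lambda_3=1$, $\lambda_4=2$, $\lambda_2=-\frac12$, $a=b=-0.9$, for which $V_4=-0.31$ at $x_1=x_2=\frac12$, $L=0$, $R=0.9$.

**Local stability.** The rest of this subsection concerns the symmetric potential. Let $k=l_0r_0/w_0$ and $Q(x,y)=\lambda_1x^2+2axy+\lambda_3y^2$. Expanding and using Eq. (A2), one finds

$$
V-V_0=Q(N-N_0,S-S_0)+2\rho\,\|\chi_L\chi_R^\dagger-k\Phi\|^2+4\lambda_2|\det\Phi|^2+2\delta\left(|\tilde\Phi^\dagger\chi_L|^2+|\tilde\Phi\chi_R|^2\right).\tag{6}
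$$

The norm is the Frobenius norm, $V_0=-Q(N_0,S_0)$, and $M^2=2\rho k^2$. The CP-even squared masses are therefore the eigenvalues of the quadratic form

$$
Q(2w_0\Delta w,\ 2l_0\Delta l+2r_0\Delta r)+2\rho\,(r_0\Delta l+l_0\Delta r-k\Delta w)^2 .
$$

The three linear forms in it are independent, since $v_L\ne v_R$. The squared masses are thus positive exactly when

$$
\rho>0,\qquad\lambda_3>0,\qquad\lambda_h\equiv\lambda_1-a^2/\lambda_3>0 .\tag{7}
$$

The combination $\lambda_h$ is the familiar threshold-shifted Higgs coupling [12].

Choose $\Delta l$ and $\Delta r$ so that the last form vanishes and $Q$ is minimal at fixed $\Delta w$. The Rayleigh quotient is then at most $2\lambda_hv_u^2$. This observation and the trace of the form give, respectively,

$$
\lambda_h\ge\frac{m_h^2}{2v^2}>0.129,\qquad m_h^2+m^2_{H_2^0}+m^2_{H_3^0}=2\lambda_1v_u^2+2\lambda_3(v_L^2+v_R^2)+m_{A_2}^2 .\tag{8}
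$$

**Global stability.** Suppose that all physical squared masses are positive and that $V_4>0$ away from the origin. *The vacuum is a global minimum if and only if $V\ge V_0$ at each of the following neutral points that exists.*

- **(I)** Only $p$ and $r$ are nonzero, with $(P,S)^T=\frac12B_{\rm I}^{-1}(\mu_1^2,\mu_2^2)^T$ and $B_{\rm I}=\begin{pmatrix}\lambda_1&b\\ b&\lambda_3\end{pmatrix}$.
- **(II)** For $\lambda_2<0$ only: $\chi_L=\chi_R=0$ and $W=P=\mu_1^2/(4\lambda_+)$.
- **(III)** For $\lambda_2<0$ only: $l=r>0$ and $(P,S)^T=\frac12B_{\rm III}^{-1}J(w)$. Here $w>0$ solves the cubic equation $\Pi'(w)=0$, with

$$
B_{\rm III}=\begin{pmatrix}\lambda_1&b\\ b&\frac{\lambda_3+\lambda_4}2\end{pmatrix},\quad J=\begin{pmatrix}\mu_1^2-2(\lambda_1+2\lambda_2)w^2\\ \mu_2^2-\mu_3w-2aw^2\end{pmatrix},\quad \Pi=\lambda_1w^4-\mu_1^2w^2-\tfrac14J^TB_{\rm III}^{-1}J .
$$

A point exists if its matrix $B$, where there is one, is positive definite and its squared field values are positive. In particular, no separate test of charge-breaking directions is needed. For $\lambda_2\ge0$ and $\delta\ge0$ the vacuum is always global, by Eq. (6).

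Necessity is immediate. For sufficiency, assume that $V<V_0$ somewhere, and choose the gauge $\chi_{L,R}^+=0$, $l,r\ge0$. The last bracket in Eq. (6) equals $SP+L|q_1|^2+R|q_2|^2$. When only $p$ and $r$ are nonzero, $V-V_0$ is

$$
F_{\rm I}(P,S)=Q(P-N_0,S-S_0)+P(M^2+2\delta S),
$$

which is non-negative on both axes. If $F_{\rm I}$ is negative anywhere, its minimum lies in the open quadrant, and $B_{\rm I}$ is positive semidefinite. If $B_{\rm I}$ were singular, moving along its null direction would carry the negative value to an axis. So this minimum is point (I).

*Case $\lambda_2\ge0$.* With $n=N-W$, Eq. (6) gives

$$
V-V_0\ge Q+n\,[M^2+2\min(\delta,0)S].
$$

A negative value requires $M^2+2\delta S<0$. Since $n\le N$, it follows that $F_{\rm I}(N,S)<0$, and point (I) lies below $V_0$.

*Case $\lambda_2<0$.* Set $q_1=q_2=0$, take $p,w\ge0$, and replace $(P,W)$ by either $(P+|q_1|^2,W+|q_2|^2)$ or $(P+|q_2|^2,W+|q_1|^2)$. Both choices preserve $N$ and do not decrease $\mathrm{Re}\,w$. By the Cauchy–Schwarz inequality they do not decrease $|\det\Phi|$ either. They change the $\delta$ term by $2\delta R(|q_1|^2-|q_2|^2)$ and $2\delta L(|q_2|^2-|q_1|^2)$ respectively, and one of these is non-positive.

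Hence some global minimum is neutral, and there

$$
V-V_0=F(W,P,S)+2\rho(lr-kw)^2,\qquad F=Q(W+P-N_0,S-S_0)+P(M^2+4\lambda_2W+2\delta S).
$$

A negative value requires $P>0$. If $W=0$, then $F_{\rm I}<0$ and point (I) is deeper than $V_0$. If $S=0$, the minimum is point (II).

Otherwise, minimizing over $lr\in[0,S/2]$ gives $lr=\min(kw,S/2)$. Suppose $kw<S/2$. Then the quadratic polynomial $F$ has an interior local minimum, so it is convex. Its tangent plane at $(N_0,0,S_0)$ gives $F\ge m^2_{H_1^0}P\ge0$, a contradiction.

Thus $l=r$, and $V=\lambda_1w^4-\mu_1^2w^2-J\cdot(P,S)+(P,S)B_{\rm III}(P,S)^T$. If $B_{\rm III}$ is singular, its null direction leads to a boundary already treated. If not, stationarity gives point (III). This completes the proof.

**An example.** Benchmark BP1 of Ref. [1] has $v_R=10$ TeV and

$$
(a,b,\lambda_2,\lambda_3,\tan\beta,\mu_3)=(0.0272,\ 0.0270,\ -0.1531,\ 0.00425,\ 15.41,\ -333.69\ \mathrm{GeV}).
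$$

The mass form above fixes $\lambda_1\simeq0.308$ for $m_h=125$ GeV, and $V_0=-10.71\ \mathrm{TeV}^4$. At $W=P=4.2\ \mathrm{TeV}^2$ and $L=R=0.88\ \mathrm{TeV}^2$, one finds $V=(-32.94+70.05\lambda_1)\ \mathrm{TeV}^4\simeq-11.4\ \mathrm{TeV}^4$. BP1 is therefore a false vacuum at tree level.

### 3.2 Perturbative unitarity constraints

High-energy unitarity [13] requires the eigenvalues of the scalar scattering matrix $\mathcal M$ to have modulus at most $8\pi$. Identify two-particle states with quadratic polynomials $O$ in the 16 real fields. Then $\mathcal MO=\frac12\sum_{ij}\partial_i\partial_jV_4\,\partial_i\partial_jO$. For example,

$$
\mathcal MN=(10\lambda_1+4\lambda_2)N+4\sigma_LL+4\sigma_RR,\qquad \mathcal ML=2\sigma_LN+6\lambda_LL+4\lambda_4R .
$$

As for two Higgs doublets [14], $\mathcal M$ is block diagonal in the representations of the symmetry group. Applying it to one polynomial from each multiplet gives the following blocks of $\mathcal M/2$.

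| Channel | Block of $\mathcal M/2$ | States |
|---|---|---|
| singlets $N,L,R$ | $\mathsf S$ | 3 |
| $SU(2)_X$ triplets in $\Phi^\dagger\Phi$, $\chi_X^\dagger\chi_X$ | $\mathsf T_X$ | 12 |
| $(3,3)$ in $\Phi^\dagger\Phi$ | $\lambda_1+2\lambda_2$ | 9 |
| $\Phi\Phi$ | $\lambda_1,\ \lambda_1+4\lambda_2$ | 20 |
| $\chi_X\chi_X$ | $\lambda_X$ | 12 |
| $\chi_L\chi_R$, $\chi_L^\dagger\chi_R$ | $\lambda_4$ | 16 |
| $\Phi\chi_X$, $\Phi^\dagger\chi_X$ | $a_X,\ b_X,\ 2a_X-b_X,\ 2b_X-a_X$ | 64 |

Here

$$
\mathsf S=\begin{pmatrix}5\lambda_1+2\lambda_2&\sqrt2\sigma_L&\sqrt2\sigma_R\\ \sqrt2\sigma_L&3\lambda_L&2\lambda_4\\ \sqrt2\sigma_R&2\lambda_4&3\lambda_R\end{pmatrix},\qquad \mathsf T_X=\begin{pmatrix}\lambda_1-2\lambda_2&-\sqrt2\delta_X\\ -\sqrt2\delta_X&\lambda_X\end{pmatrix}.
$$

These account for all 136 states. Unitarity requires each of the 21 eigenvalues to have modulus at most $4\pi$. For the symmetric potential they reduce to the 14 conditions of Ref. [1].

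The RG analysis will use the combinations

$$
u=\lambda_4+\tfrac12(\lambda_L+\lambda_R),\qquad U[\alpha_X]=\alpha_X+\tfrac12(\lambda_1+\lambda_X),\quad\alpha_X\in\{a_X,b_X\}.\tag{9}
$$

Unitarity and BFB together imply

$$
u\le2\pi,\qquad U[\alpha_X]\le3\pi,\qquad\lambda_1\le4\pi/3,\qquad\lambda_2\le\pi .\tag{10}
$$

The first bound follows from the expectation of $\mathsf S$ in $(0,1,1)/\sqrt2$. For the second, add the expectations of $\mathsf S$ in $(1,\sqrt2,0)/\sqrt3$ and of $\mathsf T_L$ in $(1,\pm\sqrt2)/\sqrt3$. This gives $6\lambda_1+8\lambda_L+8\alpha_L\le24\pi$, and similarly for $R$. The last two follow from $\mathsf S_{11}=3\lambda_1+2\lambda_+\le4\pi$ and $\lambda_1+4\lambda_2\le4\pi$.

## 4 Renormalization Group Evolution

The Yukawa couplings distinguish $\chi_L$ from $\chi_R$, so a symmetric potential does not stay symmetric. All nine quartic couplings must be evolved. Their one-loop equations are derived in Appendix B.

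As in Ref. [1], we take $v_R=10$ TeV and $g_L=g_R\equiv g$, and evaluate tree-level masses with the couplings at the scale $v_R$. A prime denotes $d/dt$, where $t=\ln(\mu/v_R)/16\pi^2$ and $\mu$ is the renormalization scale. A cutoff $\Lambda\le10^{16}$ GeV corresponds to $t=T\le0.175$.

A parameter point is *consistent up to* $\Lambda$ if its physical squared masses are positive and its running couplings exist and satisfy BFB and unitarity on $[0,T]$.

### 4.1 Gauge and Yukawa Couplings

The inputs and $\beta$-functions of Ref. [1] give, with $g_B\equiv g_{BL}$,

$$
g^{-2}=2.548+\tfrac{17}3t,\qquad g_B^{-2}=4.880-\tfrac{26}3t .\tag{11}
$$

Thus $0.2825\le g^2\le0.3925$, $(g^2)'\le-0.45$ and $0<(g_B^2)'\le0.77$. Consequently, any expression whose partial derivatives satisfy

$$
\partial_{g^2}<0,\qquad\partial_{g_B^2}\ge\tfrac12\partial_{g^2}\tag{12}
$$

increases with $t$.

Define $y_\Phi=3\,\mathrm{Tr}\,Y_{Q2}Y_{Q2}^\dagger+\mathrm{Tr}\,Y_{L1}Y_{L1}^\dagger$. Define $y_L$ and $y_R$ in the same way from $(Y_{Q1},Y_{L2})$ and $(Y_{Q3},Y_{L3})$. Our upper bounds assume only the following cap on the Yukawa sector.

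> **(Y)** On $[0,T]$, the eigenvalues of $Y_{Q2}Y_{Q2}^\dagger+Y_{Q1}Y_{Q1}^\dagger$, $\ Y_{L1}Y_{L1}^\dagger+Y_{L2}Y_{L2}^\dagger$, $\ Y_{Q3}Y_{Q3}^\dagger$ and $Y_{L3}Y_{L3}^\dagger$ are at most $7/8$. Moreover $y_\Phi+y_L\le3$ and $y_R\le3$.

The flavour structure is arbitrary. At $v_R$ the squared top and bottom couplings are about $0.6/\sin^2\beta$ and $(0.012/\cos\beta)^2$ [15]. At that scale, (Y) therefore accommodates $2\le\tan\beta\le40$ and an exotic fermion as heavy as 6.6 TeV.

For non-symmetric input potentials we also use the mirror condition.

> **(Y′)** In addition to (Y), the eigenvalues of $Y_{Q2}^\dagger Y_{Q2}+Y_{Q3}Y_{Q3}^\dagger$ and $Y_{L1}^\dagger Y_{L1}+Y_{L3}Y_{L3}^\dagger$ are at most $7/8$, and $y_\Phi+y_R\le3$.

### 4.2 Scalar Quartic Couplings

*Every point that is consistent up to $\Lambda$ and satisfies (Y) obeys, at the scale $v_R$,*

$$
u\le u_*\equiv0.141+\frac1{15T+0.16},\qquad U[a_L],\ U[b_L]\le U_*\equiv0.186+\frac1{14.8T+0.108}.\tag{13}
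$$

*Under (Y′) the second bound also holds for $U[a_R]$ and $U[b_R]$.* No left–right symmetry of the potential is assumed. For $\Lambda=10^{16}$ GeV, $u_*<0.5002$ and $U_*<0.5567$.

**The bound on $u$.** Put $x=(\lambda_L+\lambda_R)/2$ and $d=(\lambda_L-\lambda_R)/2$. Adding the equations of Appendix B, and using the notation defined there, gives

$$
\begin{aligned}
u'={}&15u^2+(3x-\lambda_4)^2+2(\sigma_L+\sigma_R)^2+2\delta_L^2+2\delta_R^2-(9g^2+3g_B^2)u+G_\chi+\tfrac38g_B^4\\
&+\left[24d^2+2y_L(u+d)+2y_R(u-d)-h_L-h_R\right].
\end{aligned}\tag{14}
$$

By (Y), $h_X\le\frac78y_X$ and $(y_L-y_R)^2\le3(y_L+y_R)$. Minimizing the square bracket over $d$ shows that it is at least

$$
(y_L+y_R)(2u-\tfrac78)-\tfrac1{24}(y_L-y_R)^2\ge(y_L+y_R)(2u-1).
$$

For $u\ge\frac12$ we therefore have

$$
u'-15(u-0.141)^2\ge(4.23-9g^2-3g_B^2)\,u+G_\chi+\tfrac38g_B^4-15(0.141)^2 .
$$

The right side is affine in $u$. At $t=0$ its slope is $0.083$, and its value at $u=\frac12$ is $0.008$. Both increase with $t$, by Eq. (12). Hence

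$$
u'\ge15(u-0.141)^2\qquad\text{whenever }u\ge\tfrac12 .\tag{15}
$$

Note that $u_*\ge\frac12$. If $u(0)>u_*$, then $u$ increases and Eq. (15) holds on all of $[0,T]$. Integrating it and using $u(T)\le2\pi$ gives $[u(0)-0.141]^{-1}\ge15T+0.16$, a contradiction.

**The bound on $U$.** Take $U=U[b_L]$, and now put $x=(\lambda_1+\lambda_L)/2$ and $d=(\lambda_1-\lambda_L)/2$. The terms of $U'$ that are quadratic in the scalar couplings equal

$$
15U^2+26d^2+4dU+(3x-b_L)^2+2(2a_L+x-b_L)^2+2(2\lambda_2+\lambda_1+a_L)^2+(2\lambda_4+\sigma_R)^2+\delta_R^2 .
$$

The remaining terms are

$$
2(\gamma_\Phi+\gamma_L)U+2(\gamma_\Phi-\gamma_L)d+G_U-(h_\Phi+h_L+2h_{\Phi L}),\qquad G_U=\tfrac{21}8g^4+\tfrac12G_\chi .
$$

Write $y=y_\Phi+y_L$, $D=y_\Phi-y_L$ and $\kappa=\frac94g^2-\frac34g_B^2\in[0.41,0.73]$. Then $\gamma_\Phi-\gamma_L=D-\kappa$. The last bracket is the colour-weighted trace of the squares of the first two matrices in (Y), so it is at most $\frac78y$. Dropping the five final squares and minimizing over $d$ gives

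$$
U'\ge15U^2-(\tfrac{27}2g^2+\tfrac32g_B^2)U+G_U-\tfrac1{26}(2U-\kappa+D)^2+y(2U-\tfrac78).
$$

Let $U\ge0.55$. Since $|D|\le y\le3$, the terms containing $D$ or $y$ sum to at least

$$
y\left[2U-\tfrac78-\tfrac1{26}(4U+2.2)\right]\ge0 .
$$

Subtract $\frac{193}{13}(U-0.186)^2$ from the other terms. What remains is affine in $U$. At $t=0$ its slope is $0.029$ and its value at $U=0.55$ is $0.011$, and both increase with $t$ by Eq. (12). Hence

$$
U'\ge14.8\,(U-0.186)^2\qquad\text{whenever }U\ge0.55 .\tag{16}
$$

Since $U_*>0.55$ and $U(T)\le3\pi$, integration gives $U(0)\le U_*$ as before. For $U[a_L]$, exchange $a_L\leftrightarrow b_L$ and omit $h_{\Phi L}\ge0$. The right-handed cases follow from $L\leftrightarrow R$. This proves Eq. (13).

**Sharpness of the coefficient 15.** Switch off the gauge, Yukawa and portal couplings, and start from a symmetric potential with $\lambda_3=0$. The ratio $\xi=\lambda_3/\lambda_4$ then obeys $\xi'=8\lambda_4(1-\xi)$, and $\lambda_4=u(0)\,e^{-3\xi}(1-\xi)^{-4}$. The Landau pole lies at

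$$
t=\frac{e^3-13}{108\,u(0)}\simeq\frac1{15.24\,u(0)} .
$$

In this limit the coefficient is within 2% of optimal.

### 4.3 Constraints on scalar masses

We now set $\Lambda=10^{16}$ GeV.

**Symmetric potential at $v_R$.** This is the setting of Ref. [1]. *Every consistent point with $m_h=125$ GeV that satisfies (Y) obeys*

$$
\boxed{\ m_{H_1^\pm},\ m_{H_2^\pm},\ m_{H_1^0},\ m_{A_1},\ m_{A_2},\ \sqrt{m_h^2+m_{H_2^0}^2+m_{H_3^0}^2}\ \le\ \frac{7.11\ \mathrm{TeV}}{\sin\beta}\ }\tag{17}
$$

To see this, note first that $\rho+2\lambda_3=u\le u_*$. Next, Eq. (7) gives

$$
|a|=\sqrt{\lambda_3(\lambda_1-\lambda_h)}\le\tfrac12(\lambda_1+\lambda_3-\lambda_h).
$$

With Eqs. (8) and (13), this yields

$$
\delta\le U[b]-\tfrac12\lambda_h<0.493<u_*,\qquad \delta+\rho\cot^2\beta\le u_*/\sin^2\beta .
$$

Insert these bounds in Eqs. (2), (3) and (8), and use $2\lambda_1\le8\pi/3$ and $2\lambda_2\le2\pi$. The square of each quantity in Eq. (17) is then at most $u_*v_R^2/\sin^2\beta+8.4v^2$, which proves the claim.

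Eq. (17) covers $A_2$, $H_2^0$ and $H_3^0$, for which Ref. [1] gives no limit. It also places the lighter of $H_2^0$ and $H_3^0$ below $5.03\ \mathrm{TeV}/\sin\beta$. If the tree-level Higgs mass relation is dropped and only $\lambda_h>0$ is used, the bound rises by less than 6%.

**General potential at $v_R$.** When $\mu_L^2\ne\mu_R^2$, Eq. (3) no longer ties $M^2$ to $\rho$. The $R$-odd states nevertheless cannot decouple. *For arbitrary parameters in Eq. (1), every consistent point with $\tan\beta\ge1$ that satisfies (Y′) obeys*

$$
m^2_{H_2^\pm},\ m^2_{H_1^0},\ m^2_{A_1}\le(0.56+1.06\cot^2\beta)\,v_R^2+2\pi v^2 .\tag{18}
$$

At $\tan\beta=10$ this is 7.6 TeV.

For the proof, put $\tau=\cot^2\beta$, $\epsilon=v_u^2/v_R^2$ and $\omega=M^2/v_R^2$. In Eq. (A1), vary the fields along $\Delta w/w_0=\Delta l/l_0=\Delta r/(\epsilon r_0)$. Non-negativity of the second variation reads

$$
\omega\left(1-\tfrac\epsilon4\right)\le a_R+\tfrac12(\lambda_1+\lambda_R)+\tau\left(\lambda_4+a_L+\tfrac12\tau\lambda_L\right).
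$$

The last bracket is at most $u+U[a_L]$. Let $K=U_*+\tau(u_*+U_*)$. Eq. (13), applied to $U[a_R]$ and $U[b_R]$, then gives

$$
\omega(1-\epsilon/4)\le K,\qquad\delta_R+\omega(1-\epsilon/4)\le K .
$$

Hence $\delta_R+\omega\le K/(1-\epsilon/4)$. BFB also gives $\delta_L\le U[b_L]\le U_*$. Eq. (18) now follows from Eq. (2), since $\epsilon<6.1\times10^{-4}$.

**Heavy $R$-odd scalars are allowed.** Take $\tan\beta=10$ and the spectrum of Ref. [1]: exotic quarks at 1.5, 2 and 3 TeV, and scotinos at 300, 400 and 500 GeV. At $v_R$, take $g_3^2\ge0.88$ and squared top and bottom couplings of at most $0.61$ and $0.02$. These ranges contain the running values [15]. Consider the symmetric potentials with

$$
\lambda_2=0,\quad b=0.132,\quad0.13\le\lambda_1\le0.132,\quad0\le a\le0.008,\quad0<\lambda_3<\lambda_4\le0.008,\quad a^2<\lambda_1\lambda_3 .\tag{19}
$$

*All these points are consistent up to $10^{16}$ GeV and satisfy (Y′).* The proof is in Appendix C. Since $\lambda_2=0$ and $\delta>0$, Eq. (6) shows that their vacuum is the global minimum of the tree-level potential.

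For $a=0$, $\lambda_3=0.001$ and $\lambda_4=0.008$, the value $\lambda_1\simeq0.1317$ gives $m_h=125$ GeV. Eq. (2) then gives

$$
m_{H_2^\pm},\ m_{H_1^0},\ m_{A_1}\ge\sqrt{0.132}\;v_R>3.6\ \mathrm{TeV}.\tag{20}
$$

These masses are more than twice the limits of Ref. [1], whose scan omits such points because they have $\alpha_{13}>\alpha_{12}$. The conclusion does not depend on the tree-level matching of the Higgs mass. Varying $a^2/\lambda_3$ in Eq. (19) produces any smaller positive $\lambda_h$, with the three masses still above 3.5 TeV.

## 5 Summary and Conclusions

We have given exact BFB and unitarity conditions for the nine-coupling ALRM potential, and an exact global-minimum test for its symmetric form. Stability does not require the signs $\lambda_2\le0$ and $\alpha_{12}\ge\alpha_{13}$. The opposite signs make every strict local minimum of the desired form global.

For $v_R=10$ TeV and consistency up to $10^{16}$ GeV, our results compare with Ref. [1] as follows.

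| States | Scan of Ref. [1] | Proved here, under (Y) |
|---|---|---|
| $H_1^\pm$ | $\lesssim6.5$ TeV | $\le7.11\ \mathrm{TeV}/\sin\beta$ |
| $H_2^\pm$ | $\lesssim1.5$ TeV | $\le7.11\ \mathrm{TeV}/\sin\beta$; can exceed 3.6 TeV |
| $H_1^0,A_1$ | $\lesssim1.3$ TeV | $\le7.11\ \mathrm{TeV}/\sin\beta$; can exceed 3.6 TeV |
| $A_2,H_2^0,H_3^0$ | none | $\le7.11\ \mathrm{TeV}/\sin\beta$ |

At large $\tan\beta$, our bound on $H_1^\pm$ is about 10% above the scan value, but it holds for every fermion spectrum obeying (Y). The $R$-odd states remain bounded without any left–right symmetry of the potential. A search that finds no $R$-odd scalar below 1.5 TeV would not exclude the model.

These are one-loop statements with tree-level masses and $g_L=g_R$. We have not found the exact largest $R$-odd mass. For the symmetric potential at $\tan\beta=10$, and under (Y), it lies between 3.6 and 7.15 TeV.

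## Appendix A: Tadpole Equations

Stationarity of Eq. (1) at the vacuum requires

$$
\mu_1^2=2\lambda_1N_0+2a_LL_0+2a_RR_0-M^2,\qquad\mu_L^2=2\lambda_LL_0+2\lambda_4R_0+2a_LN_0-M^2N_0/L_0,
$$

together with the $L\leftrightarrow R$ image of the second equation. Let $Q_3(W,L,R)$ be the quadratic form to which $V_4$ reduces when only $w,l,r$ are nonzero. For real $w,l,r$,

$$
V-V_0=Q_3(W-N_0,L-L_0,R-R_0)+M^2N_0\left(\frac W{N_0}+\frac L{L_0}+\frac R{R_0}-1-\frac{2wlr}{w_0l_0r_0}\right).\tag{A1}
$$

For the symmetric potential with $v_L\ne v_R$, the tadpole equations become [1,4]

$$
\mu_3=-2\rho k,\qquad\mu_1^2=2\lambda_1N_0+2aS_0-M^2,\qquad\mu_2^2=2\lambda_3S_0+2aN_0 .\tag{A2}
$$

## Appendix B: Renormalization Group Equations

The standard one-loop formula [16], in terms of the complex fields $\phi_i$, is

$$
V_4'=\sum_{ij}\left(|\partial_i\partial_{\bar j}V_4|^2+|\partial_i\partial_jV_4|^2\right)+\tfrac32\mathrm{Tr}\,M_V^4-2\,\mathrm{Tr}(M_F^\dagger M_F)^2+\sum_i\gamma_i(\phi_i\partial_i+\text{c.c.})V_4 .
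$$

Here $M_V$ and $M_F$ are the field-dependent vector and Dirac mass matrices. The anomalous dimensions are $\gamma_\Phi=y_\Phi-\frac92g^2$ and $\gamma_X=y_X-\frac94g^2-\frac34g_B^2$.

On the real background $(w,l,r)$, the $w,l,r$ block of the Hessian comes from $Q_3$. The field $p$ has the entry $2(\lambda_1+2\lambda_2)W+2b_LL+2b_RR$. The $(q_1,\chi_L^+)$ block is

$$
\begin{pmatrix}2\lambda_1W+2b_LL+2a_RR&-2\delta_Lwl\\ -2\delta_Lwl&2\lambda_LL+2\lambda_4R+2b_LW\end{pmatrix},
$$

and the $(q_2^*,\chi_R^+)$ block is its $L\leftrightarrow R$ image. The vector trace is

$$
4\,\mathrm{Tr}\,M_V^4=8g^4W^2+6g^4W(L+R)+2g_B^4LR+(3g^4+2g^2g_B^2+g_B^4)(L^2+R^2).
$$

The background $(p,l,r)$ exchanges $a$ and $b$ in the bosonic terms. The background $\Phi\propto\mathbb 1$ fixes $\lambda_+'$.

On neutral backgrounds the quark mass matrices are $Y_{Q2}w$ and $\begin{pmatrix}Y_{Q1}l&Y_{Q2}p\\0&Y_{Q3}^\dagger r\end{pmatrix}$, and the lepton matrices are analogous. They produce the traces

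$$
\begin{aligned}
h_\Phi&=3\,\mathrm{Tr}(Y_{Q2}Y_{Q2}^\dagger)^2+\mathrm{Tr}(Y_{L1}Y_{L1}^\dagger)^2,\\
h_{\Phi L}&=3\,\mathrm{Tr}\,Y_{Q2}Y_{Q2}^\dagger Y_{Q1}Y_{Q1}^\dagger+\mathrm{Tr}\,Y_{L1}Y_{L1}^\dagger Y_{L2}Y_{L2}^\dagger,\\
h_{\Phi R}&=3\,\mathrm{Tr}\,Y_{Q2}^\dagger Y_{Q2}Y_{Q3}Y_{Q3}^\dagger+\mathrm{Tr}\,Y_{L1}^\dagger Y_{L1}Y_{L3}Y_{L3}^\dagger .
\end{aligned}
$$

The traces $h_L$ and $h_R$ are formed like $h_\Phi$ from $(Y_{Q1},Y_{L2})$ and $(Y_{Q3},Y_{L3})$. With $G_\chi=\frac98g^4+\frac34g^2g_B^2+\frac38g_B^4$, comparing coefficients gives

$$
\begin{aligned}
\lambda_1'&=32\lambda_1^2+16\lambda_1\lambda_2+16\lambda_2^2+4(a_L^2+b_L^2+a_R^2+b_R^2)+4\gamma_\Phi\lambda_1+3g^4-2h_\Phi,\\
\lambda_+'&=12\lambda_1^2+12\lambda_2^2+20\lambda_+^2+2\sigma_L^2+2\sigma_R^2+4\gamma_\Phi\lambda_++\tfrac92g^4-h_\Phi,\\
\lambda_L'&=24\lambda_L^2+8\lambda_4^2+8a_L^2+8b_L^2+4\gamma_L\lambda_L+G_\chi-2h_L,\\
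\lambda_4'&=8\lambda_4^2+12(\lambda_L+\lambda_R)\lambda_4+4\sigma_L\sigma_R+2(\gamma_L+\gamma_R)\lambda_4+\tfrac38g_B^4,\\
a_L'&=(12\lambda_1+8\lambda_L+8a_L)a_L+(8\lambda_++4\lambda_L)b_L+4\delta_L^2+4\lambda_4\sigma_R+2(\gamma_\Phi+\gamma_L)a_L+\tfrac98g^4,\\
b_L'&=(12\lambda_1+8\lambda_L+8b_L)b_L+(8\lambda_++4\lambda_L)a_L+4\delta_L^2+4\lambda_4\sigma_R+2(\gamma_\Phi+\gamma_L)b_L+\tfrac98g^4-2h_{\Phi L}.
\end{aligned}
$$

The other three equations follow from $L\leftrightarrow R$. At a symmetric point, the bosonic terms agree with those printed in Ref. [1], with two exceptions. We find $+\frac98g^4$ in $\beta(\alpha_{12})$ and $12\lambda_1\alpha_{13}$ in $\beta(\alpha_{13})$. Both are required by the $\Phi\leftrightarrow\tilde\Phi$ symmetry of the bosonic terms.

## Appendix C: Consistency of the Points in Eq. (19)

We construct a region that the flow cannot leave, using the usual first-contact argument for differential inequalities [17].

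**Yukawa couplings.** Let $\eta=1/(1+11t)\ge0.34$, so that $\eta'=-11\eta^2$. Each squared gauge coupling is at least $\eta$ times its initial value, and $g_3^2\ge0.88\eta$.

Let $z_t,z_1,z_3$ be the largest squared singular values of $Y_{Q2},Y_{Q1},Y_{Q3}$. Let $z_\ell$ be the largest one among the lepton matrices. Initially they are at most $0.61$, $0.02$, $0.18$ and $0.005$. The Yukawa equations of Ref. [1] bound the logarithmic derivative of each squared singular value by

$$
\begin{aligned}
Y_{Q2}&:\ 4z_t+z_1+z_3+2y_\Phi-16g_3^2-9g^2,&\quad Y_{Q1,Q3}&:\ 2z_t+3z_{1,3}+2y_{L,R}-16g_3^2-\tfrac92g^2,\\
Y_{L1}&:\ 6z_\ell+2y_\Phi-9g^2-3g_B^2,&Y_{L2,L3}&:\ 5z_\ell+2y_{L,R}-\tfrac92g^2-\tfrac32g_B^2 .
\end{aligned}
$$

Suppose the quark values are at most $\eta$ times their initial values, and the lepton values have not grown. Then

$$
y_\Phi\le3z_t+0.001\le1.84\eta,\qquad y_{L},y_R\le0.95\eta .
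$$

The quark rates are then below $-11.2\eta$ and the lepton rates are negative. The supposition therefore persists on all of $[0,T]$. It implies (Y′), together with

$$
\gamma_X\le0,\qquad-5.61\le2(\gamma_\Phi+\gamma_X)\le0,\qquad2h_X\le0.246\eta^2,\qquad2h_{\Phi X}\le0.67\eta^2 .
$$

Also $3z_t^2\le h_\Phi\le3z_t^2+10^{-6}$, and $0.249\eta^2\le G_\chi\le0.25$. The upper bound on $G_\chi$ need only be checked at the endpoints, since $G_\chi$ is convex in $t$.

**The region.** Define $f$ and $c$ by

$$
1/f=43-(43-1/0.132)\,e^t,\qquad c=\tfrac23f-0.08 .
$$

Then $f'=43f^2-f$, $c(0)=0.008$, and $0.132\le f<1.25$ on $[0,0.175]$. We claim that the flow preserves

$$
0.13\eta\le\lambda_1,\lambda_+\le f,\qquad0\le b_X\le f,\qquad0\le a_X,\lambda_X,\lambda_4\le c .\tag{C1}
$$

The points of Eq. (19) start in this region.

**Lower walls.**

- At $a_X=0$ or $\lambda_4=0$, the derivative is positive.
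- At $\lambda_X=0$, the derivative is at least $G_\chi-2h_X>0$.
- We have $b_X'\ge-5.61b_X-0.67\eta^2$. Hence $b_X\ge0.132e^{-5.61T}-0.67T/(1+11T)>0.009$.
- The bosonic terms of $\lambda_1'$ are at least $28\lambda_1^2-18g^2\lambda_1+3g^4\ge0$. Those of $\lambda_+'$ are at least $26\lambda_+^2-18g^2\lambda_++\frac92g^4\ge0$. When either coupling equals $0.13\eta$, its derivative is thus at least $1.56z_t\eta-6z_t^2-2\times10^{-6}\ge-1.29\eta^2$. This exceeds the wall velocity $-1.43\eta^2$.

**Upper walls.** At $\lambda_1=f$ and at $\lambda_+=f$, the gauge and Yukawa terms satisfy

$$
E_1=4\gamma_\Phi f+3g^4-2h_\Phi\le-f,\qquad E_+=4\gamma_\Phi f+\tfrac92g^4-h_\Phi\le-0.2f .
$$

For $f\le0.3$, maximizing over $z_t$ gives

$$
E_1+f\le6f^2-(18g^2-1.004)f+3g^4,\qquad E_++0.2f\le12f^2-(18g^2-0.204)f+\tfrac92g^4 .
$$

Both right sides are convex in $f$ and in $g^2$ separately. They are negative at the four corners $f\in\{0.132,0.3\}$, $g^2\in\{0.2825,0.3925\}$.

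For $f\ge0.3$ we have $t>0.1131$, and so $4y_\Phi\le3.28$. Dropping $h_\Phi$ leaves expressions that decrease with $g^2$. At $g^2=0.2825$ they give $E_1\le-1.805f+0.24$ and $E_+\le-1.805f+0.36$, which suffices.

Bounding the scalar terms within the region (C1) now gives the following.

| Wall | Upper bound on the derivative | Wall velocity minus this bound |
|---|---|---|
| $\lambda_1=f$ | $40f^2+8c^2-f$ | $3f^2-8c^2$ |
| $\lambda_+=f$ | $32f^2+4(f+c)^2-0.2f$ | $-\frac19f^2+\frac4{15}f-0.0256$ |
| $b_X=f$ | $24f^2+12fc+12c^2+0.174$ | $\frac{17}3f^2+1.24f-0.2508$ |
| $a_X=c$ | $12f^2+12fc+24c^2+0.174$ | $-2f^2+\frac{214}{75}f-0.3276$ |
| $\lambda_X=c$ or $\lambda_4=c$ | $8f^2+40c^2+0.25$ | $\frac{26}9f^2+3.6f-0.506$ |

The first entry in the last column is positive because $c<0.61f$. The others are increasing or concave in $f$, and are positive at $f=0.132$ and $f=1.25$. No wall can therefore be crossed, and (C1) holds up to $10^{16}$ GeV.

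**Stability and unitarity.** In the region (C1), $\lambda_1$, $\lambda_+$ and $\lambda_X$ are positive and the mixed couplings are non-negative. Since $4|\det\Phi|^2\le N^2$, it follows that $V_4>0$ away from the origin.

The entries of $\mathsf S$ are non-negative and are largest when $\lambda_2=0$ and all other couplings equal $f$. Its spectral radius is therefore at most $9f$. Every other eigenvalue of Sec. 3.2 has modulus below $5f$. Since $9f<11.25<4\pi$, unitarity holds throughout.

Finally, the physical squared masses are positive by Eqs. (2), (3) and (7).
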